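\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BDSL}{\mathcal{BDSL}}
\newcommand{\LES}{\mathcal{LES}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\ES}{\mathbf{ES}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{An extension of Stone duality to distributive skew lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the duality between left-handed skew Boolean algebras and \'etale spaces to the whole variety of distributive skew lattices, with all homomorphisms. Normality, symmetry and the existence of a zero are not assumed. The dual objects are ordered \'etale spaces over the space of closed convex subsets of a Priestley space, in which every stalk, with its bounds removed, is a covering of its boundary. Symmetry and cancellativity correspond to the triviality of these coverings away from pairs of points and away from intervals, respectively. For symmetric strictly categorical algebras, and in particular for all cancellative skew lattices with a Boolean lattice image, the dual object reduces to two ordinary \'etale spaces and a single covering.
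\end{abstract}

\maketitle

\section{Introduction}

Kudryavtseva \cite[Theorem 1]{K} proved that left-handed skew Boolean algebras with proper homomorphisms are described by \'etale spaces over locally compact Boolean spaces. In this paper we extend that duality to all distributive skew lattices.

Our dual objects are called \emph{layered \'etale spaces}. Such a space $E$ has a partially ordered stalk $E_Y$ for every closed convex subset $Y$ of a Priestley space $X$. The stalks at the proper subsets of $Y$ determine a poset $\partial E_Y$, and one requires that the natural map $b_Y\colon E_Y\to\partial E_Y$ be a covering of posets after the least and the greatest elements are removed. The precise definition is in Section \ref{s:layered}. Our results are as follows.

\begin{theorem}\label{th:main}
The category $\BDSL$ of bounded left-handed distributive skew lattices and bound-preserving homomorphisms is dually equivalent to the category $\LES$ of layered \'etale spaces.
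\end{theorem}

\begin{corollary}\label{cor:main}
The category of all distributive skew lattices and all homomorphisms is dually equivalent to the following category. An object is a pair of layered \'etale spaces with a common Priestley space, which has a least point $\bot$ and a greatest point $\top\neq\bot$. A morphism is a pair of morphisms over a common map preserving $\bot$ and $\top$.
\end{corollary}

\begin{theorem}\label{th:sym}
Let $S$ be an object of $\BDSL$ and $(X,E)$ its dual.
\begin{enumerate}
\item $S$ is symmetric if and only if $b_Y$ is bijective whenever $Y$ is not the convex hull of a set $\{x,y\}\subseteq X$.
\item $S$ is cancellative if and only if $b_Y$ is bijective whenever $Y$ is not an interval $[x,y]$ of $X$.
\end{enumerate}
\end{theorem}

The next theorem concerns a class for which one covering suffices. A \emph{covered pair} consists of two ordinary \'etale spaces $G^+$ and $G^-$ and a nonempty covering of a certain poset of sections of $G^+\sqcup G^-$; see Section \ref{s:pairs}.

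\begin{theorem}\label{th:pairs}
The category of left-handed distributive skew lattices which are symmetric and strictly categorical, with proper homomorphisms, is dually equivalent to the category of covered pairs.
\end{theorem}

\begin{corollary}\label{cor:bool}
The left-handed cancellative skew lattices whose lattice image is the Boolean algebra with Stone space $B$ are classified by two surjective \'etale spaces $G^+$, $G^-$ over $B$ and a nonempty set with an action of a group $\Pi(G^+,G^-)$. This is the group of global sections of a sheaf of groups over $B$ whose stalk at $x$ is the (free) fundamental group of the complete bipartite graph on $G^+_x$ and $G^-_x$.
\end{corollary}

A duality for skew Boolean algebras with intersections is due to Bauer and Cvetko-Vah \cite{BC}. The closest earlier result is the noncommutative Priestley duality of Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva \cite{BCGGK}. It covers the left-handed \emph{strongly} distributive skew lattices with zero, that is, the distributive ones which are normal and symmetric. It was developed further in \cite{CHL} for noncommutative frames and in \cite{BG} for distributive bands. (In \cite{BG} the term ``distributive skew lattice'' includes normality and symmetry.) To our knowledge, all earlier dualities of this kind assume normality, and so they exclude even the skew lattice with $\D$-classes $\{1\}>\{b,b'\}>\{0\}$. For algebras with zero, Theorem \ref{th:pairs} reduces to the duality of \cite{BCGGK}, and thus contains that of \cite{K}. Its proof uses \cite{BCGGK}, whereas the proofs of Theorems \ref{th:main} and \ref{th:sym} do not.

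Several ingredients have precedents. Leech \cite{L93} coordinatized skew lattices with two $\D$-classes by group actions, which is the case of Corollary \ref{cor:bool} where $B$ is a point. The retractions of Section \ref{s:ES} were studied on skew chains by Kinyon, Leech and Pita Costa \cite[Section 4]{KLP}. Berger and Gehrke \cite{BG} lift band structures along one-sided coverings of posets, and Lemma \ref{lem:cover} uses the same idea. The boundary $\partial E_Y$ is an analogue of the matching object of a Reedy diagram, and condition (H) below resembles the axiom for decomposition spaces \cite{GKT}.

Sections \ref{s:priestley} and \ref{s:skew} contain the background on Priestley spaces and skew lattices. In Section \ref{s:layered} we define layered \'etale spaces and translate the covering condition into a condition on sections. The two functors are constructed in Sections \ref{s:SL} and \ref{s:ES}. Sections \ref{s:proof1}, \ref{s:proof2} and \ref{s:pairs} contain the proofs of the three theorems. We end with examples showing that the coverings cannot be avoided, even over finite Boolean algebras.

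\section{Classical Priestley duality}\label{s:priestley}

A \emph{Priestley space} is a compact ordered space $X$ in which, whenever $y\not\leq x$, some clopen down-set contains $x$ but not $y$. Let $L(X)$ be the lattice of clopen down-sets. Priestley's theorem \cite{P} says that $X\mapsto L(X)$, $f\mapsto f^{-1}$ is a dual equivalence between Priestley spaces with continuous monotone maps and bounded distributive lattices.

We use the following standard facts. A closed set $Y\subseteq X$ is a Priestley space, and $L(Y)=\{U\cap Y: U\in L(X)\}$. The down-set $\dn Y$ and the up-set $\up Y$ generated by $Y$ are closed. A closed down-set and a closed up-set which are disjoint are separated by a member of $L(X)$. Every point lies between a minimal and a maximal point.

A set is \emph{convex} if together with points $x\leq y$ it contains the interval $[x,y]$. Let $\C(X)$ and $\K(X)$ be the sets of closed convex and of clopen convex subsets of $X$, including $\varnothing$. We give $\C(X)$ the topology with base
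$$[K]=\{Y\in\C(X): Y\subseteq K\},\qquad K\in\K(X).$$

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item $\K(X)$ consists of the sets $A\setminus C$ with $A,C\in L(X)$ and $C\subseteq A$.
\item If $Y\in\C(X)$, $U\in\K(X)$ and $N$ is an open set containing $Y\cap U$, then $K\cap U\subseteq N$ for some $K\in\K(X)$ containing $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such differences are clopen and convex. Conversely, let $K\in\K(X)$. By convexity, $\dn K\setminus K$ is a closed down-set disjoint from $\up K$. Take $C\in L(X)$ containing the former and missing the latter, and put $A=C\cup K$.

(2) The set $Y=\dn Y\cap\up Y$ is the intersection of the down-directed family of all $K\in\K(X)$ containing it, and $U\setminus N$ is compact.
\end{proof}

The next lemma replaces induction on the size of a convex set.

\begin{lemma}\label{lem:induction}
Let $K\in\K(X)$ and let $\mathcal{O}$ be an open subset of $[K]$. Suppose that $Y\in[K]$ belongs to $\mathcal{O}$ whenever all proper closed convex subsets of $Y$ do. Then $\mathcal{O}=[K]$.
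\end{lemma}

\begin{proof}
If the intersection of a nonempty chain in $[K]$ lies in a basic set $[K']\subseteq\mathcal{O}$, then by compactness so does a member of the chain. Hence $[K]\setminus\mathcal{O}$, if nonempty, has a minimal element by Zorn's lemma. This contradicts the hypothesis.
\end{proof}

\section{Preliminaries on skew lattices}\label{s:skew}

A \emph{skew lattice} is a nonempty set with associative idempotent operations $\wedge$, $\vee$ satisfying
$$s\wedge(s\vee t)=s=(t\vee s)\wedge s,\qquad s\vee(s\wedge t)=s=(t\wedge s)\vee s.$$
We write $t\leq s$ if $s\wedge t=t=t\wedge s$, and $t\preceq s$ if $t\wedge s\wedge t=t$. The equivalence $\D$ associated with the preorder $\preceq$ is a congruence, and $S/\D$ is the maximal lattice image of $S$ \cite[1.7]{L89}. Two $\D$-related elements which are comparable under $\leq$ are equal. A skew lattice is called
\begin{itemize}
\item \emph{distributive} if $s\wedge(t\vee r)\wedge s=(s\wedge t\wedge s)\vee(s\wedge r\wedge s)$ and $s\vee(t\wedge r)\vee s=(s\vee t\vee s)\wedge(s\vee r\vee s)$;
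\item \emph{symmetric} if $s\wedge t=t\wedge s$ is equivalent to $s\vee t=t\vee s$;
\item \emph{cancellative} if $s\wedge t=s\wedge t'$ and $s\vee t=s\vee t'$ imply $t=t'$, and likewise with $s$ on the right;
\item \emph{normal} if each subalgebra $\dn a=\{s:s\leq a\}$ is a lattice;
\item \emph{strictly categorical} if each interval $[c,a]$ is a lattice (see \cite[Theorem 4.2]{KL});
\item \emph{bounded} if $(S,\leq)$ has a least element $0$ and a greatest element $1$.
\end{itemize}
Cancellative skew lattices are symmetric \cite{CKLS}. A strictly categorical skew lattice with a distributive lattice image is distributive, and it is cancellative if and only if it is symmetric \cite[Theorem 5.1]{KLP}.

A skew lattice is \emph{left-handed} if $s\wedge t\wedge s=s\wedge t$ and $s\vee t\vee s=t\vee s$. In that case $s\wedge t\leq s$ and $t\leq s\vee t$, and
$$t\leq s\iff s\wedge t=t\iff s\vee t=s,\qquad s\preceq t\iff s\wedge t=s\iff s\vee t=t.$$
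A left-handed skew lattice is distributive if and only if all the maps
$$\lambda_a(s)=a\wedge s,\qquad \rho_c(s)=s\vee c$$
are endomorphisms of $(S,\wedge,\vee)$. Its \emph{order dual} has the operations $s\wedge' t=t\vee s$ and $s\vee' t=t\wedge s$ and is again left-handed. The word ``dually'' always refers to this construction.

A monotone map of posets $p\colon S\to P$ is a \emph{covering} if for every $s\in S$ it induces bijections $\dn s\to\dn p(s)$ and $\up s\to\up p(s)$. These bijections are automatically order isomorphisms, and the fibres over comparable elements have equal cardinality. We do not require $p$ to be onto. Coverings of a connected poset correspond to sets with an action of the fundamental group of its order complex \cite[\S 1]{Q}.

\section{Layered \'etale spaces}\label{s:layered}

Let $X$ be a Priestley space. Every open subset of $\C(X)$ containing the point $K\in\K(X)$ contains $[K]$. The gluing axiom is therefore vacuous on basic sets, and an \'etale space $E$ over $\C(X)$ is the same thing as a presheaf $K\mapsto E(K)$ on $\K(X)$, where $E(K)$ is the set of sections over $[K]$.

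We call $E$ \emph{ordered} if this is a presheaf of posets, equipped with monotone surjections $\alpha\colon E(K)\to L(K)$ such that $\alpha(s|_{K'})=\alpha(s)\cap K'$. The set $\alpha(s)$ is the \emph{support} of $s$.

The stalk $E_Y$ at $Y\in\C(X)$ is the direct limit of the posets $E(K)$ with $K\supseteq Y$. In particular, $E_K=E(K)$. We write $s|_Y$ for the germ of $s$ at $Y$. By the definition of the direct limit, the condition $s|_Y\leq t|_Y$ defines an open set of points $Y$. There are induced monotone surjections $\alpha\colon E_Y\to L(Y)$ and restriction maps $E_Y\to E_Z$ for $Z\subseteq Y$.

The \emph{boundary} $\partial E_Y$ consists of all $m=(U,(m_Z)_Z)$, where $U\in L(Y)$, $Z$ runs through the proper closed convex subsets of $Y$, the germs $m_Z\in E_Z$ are compatible under restriction, and $\alpha(m_Z)=U\cap Z$. It is ordered componentwise, and we put $\alpha(m)=U$. Define
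$$b_Y\colon E_Y\to\partial E_Y,\qquad b_Y(s)=(\alpha(s),(s|_Z)_Z).$$
Let $E_Y^{\circ}$ and $\partial E_Y^{\circ}$ be the subposets of elements whose support is neither $\varnothing$ nor $Y$. We call $(X,E)$ a \emph{layered \'etale space} if for every $Y\in\C(X)$:
\begin{itemize}
\item[(L1)] a germ in $E_Y$ with support $\varnothing$ is the least element of $E_Y$, and a germ with support $Y$ is the greatest element;
\item[(L2)] $b_Y$ restricts to a covering $E_Y^{\circ}\to\partial E_Y^{\circ}$.
\end{itemize}
We denote these least and greatest elements by $0$ and $1$. The definition is invariant under reversing all the orders and replacing supports by their complements.

A morphism $(X',E')\to(X,E)$ in $\LES$ is a continuous monotone map $f\colon X'\to X$ together with monotone maps $k_K\colon E(K)\to E'(f^{-1}(K))$ which commute with restrictions and satisfy $\alpha(k_K(s))=f^{-1}(\alpha(s))$. Thus $k$ is a cohomomorphism, as in \cite{K}, over the map $\C(X')\to\C(X)$ sending $Y$ to the convex hull of $f(Y)$.

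For finite $X$ the definition is a recursive construction. One runs through the nonempty convex sets $Y$ in order of increasing size, chooses any covering of $\partial E^{\circ}_Y$ in which all proper nonempty down-sets of $Y$ occur as supports, and adjoins $0$ and $1$. For example, let $X$ be a chain $x<y<z$. At $\{x,y\}$ and at $\{y,z\}$ one chooses arbitrary nonempty sets. At $X$ one chooses a nonempty covering of the complete bipartite graph on these two sets.

The key to Theorem \ref{th:main} is the following condition on an ordered \'etale space.
\begin{itemize}
\item[(H)] For every $s\in E(K)$ with support $U$, the restriction maps $\dn s\to E(U)$ and $\up s\to E(K\setminus U)$ are order isomorphisms.
\end{itemize}

\begin{lemma}\label{lem:stalks}
Assume {\rm (H)} and let $Y\in\C(X)$.
\begin{enumerate}
\item For $s\in E_Y$ with support $U$, the restriction maps $\dn s\to E_U$ and $\up s\to E_{Y\setminus U}$ are order isomorphisms.
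\item For $m\in\partial E_Y^{\circ}$ with support $U$, the maps $n\mapsto n_U$ and $n\mapsto n_{Y\setminus U}$ are order isomorphisms $\dn m\to E_U$ and $\up m\to E_{Y\setminus U}$, where $\dn m$ and $\up m$ are taken in $\partial E_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it is enough to consider down-sets.

(1) Represent $s$ by $\tilde s\in E(K)$ with support $\tilde U$. Then $\dn s$ is the direct limit of the posets $\dn(\tilde s|_{K'})\cong E(K'\cap\tilde U)$ for $Y\subseteq K'\subseteq K$. By Lemma \ref{lem:convex}(2) this limit is $E_U$.

(2) Let $r\in E_U$. By (1), for each proper $Z$ there is a unique $n_Z\leq m_Z$ with $n_Z|_{Z\cap U}=r|_{Z\cap U}$. Its support is $\alpha(r)\cap Z$. By uniqueness the $n_Z$ are compatible. The map $r\mapsto(\alpha(r),(n_Z)_Z)$ is monotone and is inverse to $n\mapsto n_U$.
\end{proof}

\begin{lemma}\label{lem:H}
An ordered \'etale space is layered if and only if it satisfies {\rm (H)}.
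\end{lemma}

\begin{proof}
Assume (H). If $s\in E_Y$ has empty support, then Lemma \ref{lem:stalks}(1) says that the inclusion $\up s\to E_Y$ is onto. This and its dual give (L1). If $s\in E_Y^{\circ}$ has support $U$, then in the sequence $\dn s\to\dn b_Y(s)\to E_U$ the second map and the composite are isomorphisms. Hence so is the first map. As $b_Y$ preserves supports, this and its dual give (L2).

Conversely, let $E$ be layered and let $s\in E(K)$ have support $U$. By duality it suffices to show that $\dn s\to E(U)$ reflects the order and is onto.

\emph{Step 1.} Let $t,t'\leq s$ and $t|_U\leq t'|_U$. Then $\alpha(t)\subseteq\alpha(t')\subseteq U$. To prove that $t\leq t'$, we apply Lemma \ref{lem:induction} to the set of those $Y\in[K]$ for which $t|_Y\leq t'|_Y$. Suppose that it contains all proper closed convex subsets of $Y$. If $Y\subseteq U$, then it contains $Y$ by assumption. If $\alpha(t)\cap Y=\varnothing$, then it contains $Y$ by (L1). In the remaining case the germs of $t$, $t'$ and $s$ lie in $E_Y^{\circ}$, and $b_Y(t|_Y)\leq b_Y(t'|_Y)$. Since $b_Y$ is an order isomorphism below $s|_Y$, we get $t|_Y\leq t'|_Y$.

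The same statement holds for germs in place of sections. Indeed, by Lemma \ref{lem:convex}(2) its hypotheses hold for representatives of the germs on a sufficiently small set.

\emph{Step 2.} Let $r\in E(U)$. Let $\mathcal{O}$ be the set of those $Y\in[K]$ for which some $t_Y\in E_Y$ satisfies
$$t_Y\leq s|_Y,\qquad t_Y|_{Y\cap U}=r|_{Y\cap U}.$$
By Step 1 such a germ is unique, and by Lemma \ref{lem:convex}(2) the set $\mathcal{O}$ is open. Suppose that it contains all proper closed convex subsets of $Y$. If $Y\subseteq U$, take $t_Y=r|_Y$. If $\alpha(r)\cap Y=\varnothing$, take $t_Y=0$. Otherwise $s|_Y\in E_Y^{\circ}$. By uniqueness the germs $t_Z$ are compatible, so $(\alpha(r)\cap Y,(t_Z)_Z)$ is an element of $\partial E_Y^{\circ}$ below $b_Y(s|_Y)$. By (L2) it lifts to a germ $t_Y\leq s|_Y$. Since $Y\cap U$ is one of the sets $Z$, this germ has the required restriction. Lemma \ref{lem:induction} now gives $K\in\mathcal{O}$.
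\end{proof}

\section{The functor $\SL\colon\LES^{\mathrm{op}}\to\BDSL$}\label{s:SL}

Let $(X,E)$ be a layered \'etale space, and let $s,t\in E(K)$ have supports $U$ and $V$. By (H) there are unique sections $s\wedge t$ and $s\vee t$ such that
\begin{equation}\label{eq:ops}
\begin{aligned}
s\wedge t&\leq s, &\qquad (s\wedge t)|_U&=t|_U,\\
s\vee t&\geq t, & (s\vee t)|_{K\setminus V}&=s|_{K\setminus V}.
\end{aligned}
\end{equation}
Their supports are $U\cap V$ and $U\cup V$.

\begin{lemma}\label{lem:algebra}
$E(K)$ is a bounded left-handed distributive skew lattice. Its natural order is the given one, $\alpha$ identifies $E(K)/\D$ with $L(K)$, and the restriction maps are homomorphisms.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:ops} are preserved by restriction, so the restriction maps preserve both operations. It is immediate from \eqref{eq:ops} that
$$1\wedge t=t\wedge 1=t,\qquad 1\vee t=t\vee 1=1,\qquad t\leq s\iff s\wedge t=t\iff s\vee t=s.$$
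In each of the identities
$$s\wedge s=s,\quad (s\wedge t)\wedge r=s\wedge(t\wedge r),\quad (s\wedge t)\wedge s=s\wedge t,\quad s\wedge(s\vee t)=s$$
both sides lie below $s$. By (H) we may check them after restriction to $U=\alpha(s)$. There $s$ becomes $1$ and the identities are obvious. Also $(t\vee s)\wedge s=s$, because $s\leq t\vee s$. Together with their duals, these identities say that $E(K)$ is a left-handed skew lattice. The equivalences above show that its natural order is the given one.

Next, $(s\wedge t)\vee(s\wedge r)\leq s$, since $s\vee(s\wedge t)\vee(s\wedge r)=s$. Hence the identity $s\wedge(t\vee r)=(s\wedge t)\vee(s\wedge r)$ may also be checked on $U$, where it is obvious. The other distributive law is dual. Finally, $s\wedge t=s$ if and only if $t|_U=1$, that is, if and only if $U\subseteq\alpha(t)$. This describes $\D$.
\end{proof}

The stalks $E_Y$ are direct limits of these algebras. So they are also skew lattices, and by Lemma \ref{lem:stalks}(1) their operations are again characterized by \eqref{eq:ops}.

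If $(f,k)\colon(X',E')\to(X,E)$ is a morphism, then $k_X$ preserves the conditions \eqref{eq:ops}. It preserves $0$ and $1$ by (L1). So $k_X$ is a morphism of $\BDSL$, and we obtain a functor by putting $\SL(X,E)=E(X)$ and $\SL(f,k)=k_X$.

\section{The functor $\ES\colon\BDSL\to\LES^{\mathrm{op}}$}\label{s:ES}

Let $S$ be an object of $\BDSL$. Let $X$ be the Priestley space of the bounded distributive lattice $S/\D$, and let $\alpha\colon S\to L(X)$ be the projection. For $a,c\in S$ consider the endomorphism
$$h_{a,c}=\lambda_a\rho_c,\qquad h_{a,c}(s)=a\wedge(s\vee c),$$
of $(S,\wedge,\vee)$. With $K=\alpha(a)\setminus\alpha(c)$ we have
\begin{equation}\label{eq:supp}
\alpha(h_{a,c}(s))=(\alpha(a)\cap\alpha(c))\cup(K\cap\alpha(s)).
\end{equation}

\begin{lemma}\label{lem:h}
If $\alpha(a)\setminus\alpha(c)\subseteq\alpha(a')\setminus\alpha(c')$, then $h_{a,c}h_{a',c'}=h_{a,c}$.
\end{lemma}

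\begin{proof}
Put $h=h_{a,c}$. By \eqref{eq:supp}, the elements $h(a')\leq h(1)$ are $\D$-related, so they are equal. In the same way $h(c')=h(0)$. Therefore $h(a'\wedge(s\vee c'))=h(1\wedge(s\vee 0))=h(s)$.
\end{proof}

For $K\in\K(X)$ choose, by Lemma \ref{lem:convex}(1), elements $a$ and $c$ with $K=\alpha(a)\setminus\alpha(c)$, and let $\theta_K$ be the kernel of $h_{a,c}$. By Lemma \ref{lem:h} the congruence $\theta_K$ does not depend on the choice, and $\theta_{K'}\subseteq\theta_K$ when $K\subseteq K'$. Define
$$E(K)=S/\theta_K,$$
with the natural order and with the quotient maps as restrictions. The support of the class of $s$ is defined to be $\alpha(s)\cap K$, which is legitimate by \eqref{eq:supp}. We have obtained an ordered \'etale space. Note that $E(K)$ is isomorphic to the subalgebra $h_{a,c}(S)$ of $S$.

\begin{lemma}\label{lem:dual}
$(X,E)$ is a layered \'etale space.
\end{lemma}

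\begin{proof}
By Lemma \ref{lem:H} it suffices to check (H). Let $K=\alpha(a)\setminus\alpha(c)$, $s\in S$ and $U=\alpha(s)\cap K$. Put $a_1=h_{a,c}(s)$. Then $a_1\leq a$ and $\alpha(a_1)\setminus\alpha(c)=U$. For every $t\in S$,
$$h_{a,c}(s\wedge t)=a_1\wedge a\wedge(t\vee c)=h_{a_1,c}(t).$$
Hence $(s\wedge t)\mathrel{\theta_K}(s\wedge t')$ if and only if $t\mathrel{\theta_U}t'$. Taking $t'=s\wedge t$ gives $t\mathrel{\theta_U}(s\wedge t)$. The elements of $E(K)$ below the class of $s$ are the classes of the elements $s\wedge t$. Thus restriction is a bijective homomorphism from this subalgebra onto $E(U)$, and so it is an order isomorphism.

In the order dual of $S$ the congruence attached to $K$ is the kernel of the map
$$s\mapsto(a\wedge s)\vee c=(a\vee c)\wedge(s\vee c)=h_{a\vee c,c}(s),$$
which is again $\theta_K$. So the second half of (H) follows by duality.
\end{proof}

Put $\ES(S)=(X,E)$. Let $k\colon S\to S'$ be a morphism of $\BDSL$ and $\ES(S')=(X',E')$. The induced homomorphism of lattice images is $f^{-1}$ for a unique continuous monotone map $f\colon X'\to X$. Since $kh_{a,c}=h_{k(a),k(c)}k$, the map $k$ sends $\theta_K$ into $\theta_{f^{-1}(K)}$. It therefore induces maps $k_K\colon E(K)\to E'(f^{-1}(K))$. Together with $f$ they form a morphism $\ES(k)$, and this assignment is functorial.

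\section{Proof of Theorem \ref{th:main}}\label{s:proof1}

The congruence $\theta_X$ is the kernel of the identity map $h_{1,0}$. So $\SL(\ES(S))=S$ as posets. The operations of $S$ satisfy \eqref{eq:ops}, because $\theta_{\alpha(s)}$ is the kernel of $\lambda_s$ and $\theta_{X\setminus\alpha(t)}$ is the kernel of $\rho_t$. Hence $\SL\cdot\ES$ is naturally isomorphic to the identity functor. It remains to consider the other composite.

\begin{lemma}\label{lem:counit}
Let $(X,E)$ be a layered \'etale space, $S=E(X)$ and $K\in\K(X)$. Then the restriction map $S\to E(K)$ is onto, and its kernel is $\theta_K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:algebra} we may identify $X$ with the Priestley space of $S/\D$. Write $K=A\setminus C$ with $C\subseteq A$, and take $a,c\in S$ with supports $A$ and $C$. By (H) and \eqref{eq:ops}, the restriction $S\to E(A)$ is onto and has the same kernel as $\lambda_a$. Dually, the restriction $E(A)\to E(K)$ is onto and has the same kernel as $\rho_{c|_A}$. Hence
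$$s|_K=t|_K\iff(s\vee c)|_A=(t\vee c)|_A\iff h_{a,c}(s)=h_{a,c}(t).\qedhere$$
\end{proof}

The resulting isomorphisms $S/\theta_K\to E(K)$ preserve restrictions and supports, so $\ES(\SL(X,E))\cong(X,E)$. These isomorphisms are natural. Indeed, in a morphism $(f,k)$ the map $f$ is determined by the action of $k_X$ on supports, and each $k_K$ is induced by $k_X$ because restriction is onto. This proves Theorem \ref{th:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $S$ be a left-handed distributive skew lattice, and let $\widehat S$ be $S$ with new bounds $0$ and $1$ adjoined. The only new instances of the distributive laws which are not trivial are absorption laws, so $\widehat S$ is distributive. An object of $\BDSL$ with Priestley space $X$ has the form $\widehat S$ exactly when the proper nonempty members of $L(X)$ form a nonempty sublattice. This means that $X$ has a least point $\bot$ and a greatest point $\top\neq\bot$. Homomorphisms $S\to S'$ are the morphisms $\widehat S\to\widehat{S'}$ which send $S$ into $S'$. These are the morphisms whose dual map $f$ preserves $\bot$ and $\top$.

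By \cite[1.15]{L89}, every skew lattice $S$ is naturally the fibre product over $S/\D$ of its maximal left-handed and right-handed images. Conversely, a fibre product of a left-handed and a right-handed skew lattice over a common lattice image has these two algebras as its maximal one-sided images. It is distributive if and only if both of them are. Reversing the arguments of both operations turns right-handed distributive skew lattices into left-handed ones. Now apply the previous paragraph to each factor.
\end{proof}

By Lemma \ref{lem:algebra}, the hypothesis of distributivity in Theorem \ref{th:main} cannot be weakened without changing the dual objects. Also, $\widehat S$ is symmetric or cancellative exactly when $S$ is, so Theorem \ref{th:sym} applies to unbounded algebras as well.

\section{Proof of Theorem \ref{th:sym}}\label{s:proof2}

Let $S=E(X)$. Each $E(K)$ embeds into $S$, and each stalk is a direct limit of such algebras. So if $S$ is symmetric or cancellative, then all the stalks are. By (L1), the map $b_Y$ is always bijective on the elements with support $\varnothing$ or $Y$.

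\begin{lemma}\label{lem:glue}
Suppose that $S$ is symmetric. Let $Z\in\C(X)$ and let $U,V\in L(Z)$ be disjoint. For any $u\in E_{Z\setminus U}$ with support $V$ and $v\in E_{Z\setminus V}$ with support $U$, there is exactly one $j\in E_Z$ which has support $U\cup V$ and restricts to $u$ and $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stalks}(1) we can extend $u$ to $t\in E_Z$. Replacing $t$ by $t\wedge w$, where $\alpha(w)=V$, we may assume that $\alpha(t)=V$. In the same way extend $v$ to $s\in E_Z$ with support $U$. Then $j=s\vee t$ has the required properties.

Let $j$ and $j'$ be two solutions. Choose $t\leq j$ with support $V$, and $s',t'\leq j'$ with supports $U$ and $V$. Then $j'=s'\vee t'$. Since $j$ and $j'$ agree on $Z\setminus V$, we have
$$j=j\vee t=j'\vee t=s'\vee t'\vee t=s'\vee t.$$
But $s'\wedge t=0=t\wedge s'$, so symmetry gives $j=t\vee s'\geq s'$. Since $j$ and $j'$ agree on $Z\setminus U$, it follows that $j=j\vee s'=j'\vee s'=j'$.
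\end{proof}

\begin{lemma}\label{lem:necessary}
The conditions of Theorem \ref{th:sym} are necessary.
\end{lemma}

\begin{proof}
Let $S$ be symmetric, and let $Y$ be nonempty and not the convex hull of a set $\{x,y\}$. Then $Y$ has at least three points. It is not an interval, so up to duality it has two distinct minimal points $x_1$ and $x_2$. The members of $L(Y)$ containing a minimal point $x$ have intersection $\{x\}$. By compactness there are disjoint $U,V\in L(Y)$ with $x_1\in U$, $x_2\in V$ and $U\cup V\neq Y$.

Let $m\in\partial E_Y^{\circ}$ have support $U\cup V$. By Lemma \ref{lem:glue}, exactly one $j\in E_Y$ with this support restricts to $m_{Y\setminus U}$ and $m_{Y\setminus V}$. For any proper closed convex $Z\subset Y$, the germs $j|_Z$ and $m_Z$ agree on $Z\setminus U$ and on $Z\setminus V$. They are equal by the uniqueness part of the same lemma. So the fibre of $b_Y$ over $m$ is $\{j\}$.

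Now let $m'\in\partial E_Y^{\circ}$ be arbitrary, with support $W$. Take a minimal point $x\in W$ and a point $z\in Y\setminus\{x,x_1\}$. Choose $W',U'\in L(Y)$ missing $z$, with $x\in W'\subseteq W$ and $x_1\in U'\subseteq U$. All terms of the sequence
$$W\supseteq W'\subseteq W'\cup U'\supseteq U'\subseteq U\cup V$$
are proper and nonempty. By Lemma \ref{lem:stalks}(2), it is the sequence of supports of a zigzag in $\partial E_Y^{\circ}$ starting at $m'$. By (L2) the fibre over $m'$ is a singleton too. Thus $b_Y$ is bijective.

Let $S$ be cancellative. Then it is symmetric, and the only remaining case is a two-element antichain $Y=\{x,y\}$. Here $\partial E_Y^{\circ}$ has just two elements, with supports $\{x\}$ and $\{y\}$, so $b_Y$ is onto. Let $t,t'\in E_Y$ have support $\{x\}$ and let $s$ have support $\{y\}$. Then $s\wedge t=0=s\wedge t'$ and $s\vee t=1=s\vee t'$, whence $t=t'$. The same holds with $x$ and $y$ interchanged.
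\end{proof}

\begin{lemma}\label{lem:sufficient}
The conditions of Theorem \ref{th:sym} are sufficient.
\end{lemma}

\begin{proof}
Suppose that $b_Y$ is injective for all $Y$ outside a family $\mathcal{A}\subseteq\C(X)$. By Lemma \ref{lem:induction}, two sections in $E(K)$ with the same support are equal as soon as they have the same germs at all members of $\mathcal{A}\cap[K]$.

(1) Let $s\wedge t=t\wedge s$, where $s$ and $t$ have supports $U$ and $V$. Both $s\vee t$ and $t\vee s$ lie above $s\wedge t$. By (H) it suffices to show that they agree on $K=X\setminus(U\cap V)$. They agree on $X\setminus U$, where $s$ becomes $0$, and likewise on $X\setminus V$. They agree on $K\cap(U\cup V)$, where both become $1$. Any two points of $K$, and hence their convex hull, lie in one of these three convex sets. Therefore $s\vee t=t\vee s$. The converse implication is dual.

(2) Let $s\wedge t=s\wedge t'$ and $s\vee t=s\vee t'$, and put $U=\alpha(s)$. Since $L(X)$ is distributive, $t$ and $t'$ have the same support $V$. Both lie below $s\vee t$, so it suffices to show that they agree on $U\cup V$. They agree on $U$ by \eqref{eq:ops}, and on $V$ both become $1$. An interval contained in $U\cup V$ lies in $U$ or in $V$, as these are down-sets. Hence $t=t'$. The other cancellation law is dual.
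\end{proof}

This proves Theorem \ref{th:sym}.

\section{Proof of Theorem \ref{th:pairs}}\label{s:pairs}

In this section $X$ has a least point $\bot$ and a greatest point $\top\neq\bot$. We put $X_0=X\setminus\{\bot,\top\}$ and $L_0=L(X)\setminus\{\varnothing,X\}$. The \emph{space} of a left-handed distributive skew lattice $S$ is the Priestley space $X$ of $\widehat S/\D$, so that $S/\D=L_0$. A homomorphism $S\to S'$ is \emph{proper} if the image of $S/\D$ is both cofinal and coinitial in $S'/\D$. By compactness, this means that the dual map $f\colon X'\to X$ satisfies $f(X'_0)\subseteq X_0$.

Let $G^+$ and $G^-$ be \'etale spaces over $X_0$ with surjective projections. They have sections over all compact open sets. Let $P=P(G^+,G^-)$ be the set of continuous global sections $\sigma$ of $G^+\sqcup G^-$ for which the set $\alpha(\sigma)=\sigma^{-1}(G^+)\cup\{\bot\}$ belongs to $L_0$. Define $\sigma\wedge\tau$ and $\sigma\vee\tau$ by exchanging the values of $\sigma$ and $\tau$ on the set $N=\alpha(\sigma)\setminus\alpha(\tau)$:
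\begin{equation}\label{eq:P}
(\sigma\wedge\tau)(x)=\begin{cases}\tau(x),&x\in N,\\ \sigma(x),&x\notin N,\end{cases}
\qquad
(\sigma\vee\tau)(x)=\begin{cases}\sigma(x),&x\in N,\\ \tau(x),&x\notin N.\end{cases}
\end{equation}
These are the pointwise operations of the left-handed skew lattices $G^+_x\cup G^-_x$ in which every element of $G^+_x$ lies above every element of $G^-_x$. So $P$, if nonempty, is a left-handed skew lattice. We have $\tau\leq\sigma$ if and only if $\sigma$ and $\tau$ agree outside $N$.

A \emph{covered pair} is a tuple $(X,G^+,G^-,p)$, where $p\colon S\to P(G^+,G^-)$ is a covering by a nonempty poset $S$. A morphism $(X',G'^+,G'^-,p')\to(X,G^+,G^-,p)$ consists of
\begin{itemize}
\item a continuous monotone map $f\colon X'\to X$ preserving $\bot$ and $\top$, with $f(X'_0)\subseteq X_0$;
\item cohomomorphisms $k^{\pm}$ over $f$, that is, families of maps $k^\pm_y\colon G^\pm_{f(y)}\to G'^\pm_y$, $y\in X'_0$, which take continuous local sections to continuous local sections;
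\item a monotone map $k\colon S\to S'$ with $p'k=k_*p$, where $k_*\colon P\to P'$ is the homomorphism induced by $k^+$ and $k^-$.
\end{itemize}

We use the duality of \cite[Proposition 2.2 and Theorem 3.7]{BCGGK} in the following form. Let $T$ be a left-handed normal symmetric skew lattice with a zero and a distributive lattice image. Then $T$ is isomorphic to the algebra $\Gamma(G)$ of sections, over compact open down-sets, of a surjective \'etale space $G$ over the local Priestley space of $T/\D$. In $\Gamma(G)$ the section $s\wedge t$ is the restriction of $s$ to the common domain, and $s\vee t$ is $s$ overridden by $t$. Zero-preserving homomorphisms with cofinal lattice image correspond bijectively and functorially to cohomomorphisms over the dual maps.

For $\sigma\in P$, sending $\tau\geq\sigma$ to its restriction to $\alpha(\tau)\setminus\alpha(\sigma)$ gives an isomorphism
\begin{equation}\label{eq:up}
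\up\sigma\cong\Gamma(G^+|_{X_0\setminus\alpha(\sigma)}).
\end{equation}
Dually, $\dn\sigma$ is described by the sections of $G^-$.

\begin{lemma}\label{lem:cover}
Let $p\colon S\to P$ be a covered pair. There is a unique left-handed skew lattice structure on $S$ which has the given order and makes $p$ a homomorphism. It is distributive, symmetric and strictly categorical, and its space is $X$.
\end{lemma}

\begin{proof}
We must take for $s\wedge t$ the element below $s$ over $p(s)\wedge p(t)$, and for $s\vee t$ the element above $t$ over $p(s)\vee p(t)$. In each of the four identities displayed in the proof of Lemma \ref{lem:algebra}, both sides lie below $s$ and have the same image. So these identities hold. Clearly $s\wedge t=t$ if and only if $t\leq s$, which gives $(t\vee s)\wedge s=s$. The remaining axioms are dual.

We have $s\wedge t=s$ if and only if $\alpha(p(s))\subseteq\alpha(p(t))$. By \eqref{eq:up} and its dual, all members of $L_0$ occur as sets $\alpha(p(s))$. Hence $S/\D=L_0$. An element of an interval of $P$ is determined by its support, and $p$ is injective on intervals. So $S$ is strictly categorical, and therefore distributive.

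By \eqref{eq:P}, two sections commute under either operation exactly when they agree at all points where both take values in $G^+$ or both in $G^-$. Thus $P$ is symmetric. If $s\wedge t=t\wedge s$, then $s\vee t$ and $t\vee s$ lie above this element and have the same image, so they are equal. The converse is dual.
\end{proof}

\begin{lemma}\label{lem:exist}
Every left-handed distributive, symmetric and strictly categorical skew lattice $S$ arises from a covered pair.
\end{lemma}

\begin{proof}
Let $X$ be the space of $S$, and let $c\in S$. The subalgebra $\up c$ is normal and symmetric, with zero $c$. Its local Priestley space is $X_c=X_0\setminus\alpha(c)$. So we may identify $\up c$ with $\Gamma(G_c)$ for an \'etale space $G_c$ over $X_c$.

Let $c\preceq c'$. The homomorphism $\rho_{c'}\colon\up c\to\up c'$ is onto, since $(t\vee c)\vee c'=t$ for $t\geq c'$. It has the same kernel as $\rho_d$, where $d=c'\vee c\in\up c$, because $d\mathrel{\D}c'$. The map $\rho_d$ overrides a section by $d$ on $\alpha(c')\setminus\alpha(c)$. Hence this kernel is also the kernel of the restriction map $\Gamma(G_c)\to\Gamma(G_c|_{X_{c'}})$. The latter map is onto, as one sees by gluing with $d$. By the duality quoted above, we obtain an isomorphism $G_{c'}\cong G_c|_{X_{c'}}$ under which $\rho_{c'}$ becomes restriction.

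These isomorphisms are compatible, since $\rho_{c''}\rho_{c'}=\rho_{c''}$ for $c'\preceq c''$. The preorder $\preceq$ is down-directed and the open sets $X_c$ cover $X_0$. So the spaces $G_c$ glue to a surjective \'etale space $G^+$ over $X_0$. For $s\in S$ the sections $s\vee c\in\Gamma(G_c)$, $c\in S$, are compatible and define a section $s^+$ of $G^+$ over $\alpha(s)\cap X_0$. Since each $\rho_c$ is a homomorphism, the map $s\mapsto s^+$ turns $\wedge$ into restriction and $\vee$ into override.

The order dual of $S$ gives, in the same way, an \'etale space $G^-$ and sections $s^-$ over $X_0\setminus\alpha(s)$. Here $(s\vee t)^-$ is a restriction of $t^-$, and $(s\wedge t)^-$ is $t^-$ overridden by $s^-$. Comparing with \eqref{eq:P}, we see that $p(s)=s^+\cup s^-$ defines a homomorphism $S\to P(G^+,G^-)$. By construction and \eqref{eq:up}, it maps $\up c$ bijectively onto $\up p(c)$. Together with the dual statement, this shows that $p$ is a covering.
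\end{proof}

\begin{lemma}\label{lem:morphisms}
The assignment $(f,k^+,k^-,k)\mapsto k$ is a bijection from the morphisms between two covered pairs to the proper homomorphisms $S\to S'$.
\end{lemma}

\begin{proof}
Given a morphism, $k(s\wedge t)$ lies below $k(s)$ and over $p'k(s)\wedge p'k(t)$, so it equals $k(s)\wedge k(t)$. Dually $k$ preserves $\vee$. It induces $f^{-1}$ on the lattice images and is therefore proper.

Conversely, let $k$ be a proper homomorphism with dual map $f$. For $c\in S$ it restricts to a zero-preserving homomorphism $\up c\to\up k(c)$ with cofinal lattice image. By \eqref{eq:up} and the quoted duality, this restriction is induced by a unique cohomomorphism from $G^+|_{X_c}$ to $G'^+|_{X'_{k(c)}}$. For $c\preceq c'$ these cohomomorphisms are compatible, because $k\rho_{c'}=\rho_{k(c')}k$. The sets $X'_{k(c)}=X'_0\cap f^{-1}(X_c)$ cover $X'_0$, so we obtain a cohomomorphism $k^+$.

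Let $s\in S$, and let $y\in X'_0$ satisfy $f(y)\in\alpha(s)$. Choose $c$ with $f(y)\notin\alpha(c)$. Then
$$p'(k(s))(y)=p'(k(s\vee c))(y)=k^+_y\bigl(p(s\vee c)(f(y))\bigr)=k^+_y\bigl(p(s)(f(y))\bigr).$$
With $k^-$ defined dually, we get $p'k=k_*p$. This equation determines $k^+$ and $k^-$, since by \eqref{eq:up} and its dual every germ is a value of some $p(s)$.
\end{proof}

Lemmas \ref{lem:cover}, \ref{lem:exist} and \ref{lem:morphisms} prove Theorem \ref{th:pairs}.

Suppose that $S$ has a zero. Then it is strictly categorical exactly when it is normal. Every $s^-$ is a restriction of $0^-$, so $G^-=X_0$, and $p$ is an isomorphism of $S=\up 0$ onto $P=\Gamma(G^+)$. We recover the duality of \cite{BCGGK}. When $X_0$ is an antichain, we recover that of \cite[Theorem 1]{K}.

\begin{proof}[Proof of Corollary \ref{cor:bool}]
Let $S$ be left-handed and cancellative, with a Boolean lattice image. Then $S$ is symmetric. Let $t,t'\in[c,a]$ be $\D$-related. Choose $r$ whose $\D$-class is the complement of that of $t$ relative to the classes of $c$ and $a$, and put $s=a\wedge(r\vee c)\in[c,a]$. Then $s\wedge t=c=s\wedge t'$ and $s\vee t=a=s\vee t'$, so $t=t'$. Hence $S$ is strictly categorical and distributive. Conversely, the algebras of Theorem \ref{th:pairs} are cancellative. So the algebras in question correspond to the covered pairs in which $X_0=B$ is a compact antichain.

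In this case $P$ consists of all global sections of $G^+\sqcup G^-$. For nonempty sets $I$ and $J$, let $I*J$ be the poset in which every element of $I$ lies above every element of $J$. Its order complex is a complete bipartite graph. Given a finite partition of $B$ into clopen sets $N$, the sections $\sigma$ for which $\sigma^{-1}(G^+)$ is a union of blocks form the subposet $\prod_N\bigl(G^+(N)*G^-(N)\bigr)$. The poset $P$ is the directed union of these connected subposets. Fix a global section $e$ of $G^+$. Then
$$\Pi(G^+,G^-):=\pi_1(P,e)=\varinjlim\ \prod_N\pi_1\bigl(G^+(N)*G^-(N),e|_N\bigr),$$
the limit being taken over all partitions. This is the group of global sections of the sheaf associated with the presheaf $N\mapsto\pi_1(G^+(N)*G^-(N),e|_N)$. Its stalk at $x$ is $\pi_1(G^+_x*G^-_x,e(x))$. Finally, the nonempty coverings of $P$ correspond to the nonempty $\pi_1(P,e)$-sets.
\end{proof}

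The \'etale space of a left-handed skew Boolean algebra yields a subdirect representation by algebras with at most two $\D$-classes \cite{K}. In Theorem \ref{th:main}, by contrast, the algebra itself occurs as the stalk at $X$, and the theorem says that this stalk adds only a covering to the smaller ones. The last lemma shows that such a global part is unavoidable: no bound can be placed on the lattice images of the factors in a subdirect representation.

\begin{lemma}\label{lem:si}
For every $n\geq1$ there is a finite subdirectly irreducible left-handed distributive and cancellative skew lattice with lattice image $\mathbf{2}^n$.
\end{lemma}

\begin{proof}
Let $B$ have $n$ points and let all stalks of $G^+$ and $G^-$ have two elements. Then $P$ is a product of $n$ four-cycles and $\Pi(G^+,G^-)=\mathbb{Z}^n$. Let $p\colon S\to P$ be the double covering in which each of the $n$ generators exchanges the sheets. We show that every nontrivial congruence $\theta$ contains the kernel of $p$. The maps $s\mapsto s\wedge r$ and $s\mapsto r\vee s$ carry a fibre bijectively to any fibre below or above it, for suitable $r$, and $P$ is connected. So it is enough to show that $\theta$ collapses one fibre.

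Let $s\mathrel{\theta}t$ with $s\neq t$. We may assume that $p(s)$ and $p(t)$ differ at some $x\in B$. Suppose first that $x\in\alpha(s)\setminus\alpha(t)$. For all $c<a$ with $\alpha(a)\setminus\alpha(c)=\{x\}$ we have $a=h_{a,c}(s)\mathrel{\theta}h_{a,c}(t)=c$. A lift of the four-cycle at $x$ consists of four such pairs, and it joins the two points of a fibre.

Up to interchanging $s$ and $t$ and duality, the remaining case is $x\in\alpha(s)\cap\alpha(t)$. Take $c$ whose support contains all of $B$ except $x$. The elements $a=s\vee c$ and $a'=t\vee c$ are distinct and $\theta$-related. Let $c'\neq c$ be the other element below $a$ with support $\alpha(c)$. Then $a'\mathrel{\theta}a=a\vee c'\mathrel{\theta}a'\vee c'$. The path $a'>c<a>c'<a'\vee c'$ is a lift of the four-cycle at $x$, so its ends are the two points of a fibre.
\end{proof}

\end{document}
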